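\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\w}{{\bf w}}
\newcommand{\st}{{\tt d}}
\newcommand{\di}{{\rm d}}
\newcommand{\W}[1]{{:\!#1\!:}}
\newcommand{\ew}{{\cal W}}
\newcommand{\E}{{\cal E}}
\newcommand{\Ex}{{\sf E}}
\newcommand{\dv}[2]{\langle #1,#2\rangle}
\newcommand{\bxi}{{\boldsymbol\xi}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\begin{center}
{\Large WICK SERIES AND THE NONLOCAL BORCHERS CLASS OF A FREE FIELD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Abstract}
\end{center}

We find a necessary and sufficient condition for a series in Wick powers
of a generalized free field to converge on a given space of analytic test
functions. It follows that all convergent series commute asymptotically,
whatever their coefficients. Asymptotic commutativity is also established
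for a class of Wick series with derivatives of infinite order. For a
massive free field and the space $S^0$, this class contains every field
that commutes asymptotically with the free one, so that Borchers'
transitivity property holds. For zero mass, and for all the other spaces
considered, we show that transitivity fails among translation covariant
fields.

\section{Introduction}

The subject of this paper is the series
\begin{equation}
\sum_{k=0}^\infty d_k\W{\phi^k}(x)
\label{power}
\end{equation}
in Wick powers of a generalized free field $\phi$, together with the more
general series
\begin{equation}
\sum_{k=0}^\infty\ \sum_{\alpha=(\alpha_1,\dots,\alpha_k)}
d_\alpha\,\W{\partial^{\alpha_1}\phi\cdots\partial^{\alpha_k}\phi}(x).
\label{general}
\end{equation}
When such a series converges only on analytic test functions, locality has
to be replaced by asymptotic commutativity. Smirnov and
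Soloviev~\cite[Theorem 2]{SS}, continuing~\cite{SS1}, proved this property
for the series subordinate to~(\ref{power}) under two assumptions. The
first is that $d_k\ge0$ and $d_kd_l\le Ch^{k+l}d_{k+l}$. The second is a
bound on $d_{2k}$, shown there to be sufficient for convergence. Power
series of a massive free field had been studied earlier in~\cite{R} and,
as hyperfunctions, in~\cite{NM}, while nonlocalizable limits of local
fields were considered in~\cite{TC}. Later, Soloviev~\cite{S2} adapted the
method of~\cite{SS} to the field $\W{\exp g\phi^2}$ on functions analytic
in a strip of fixed width, a setting which we do not treat.

There is also a converse problem. For tempered fields, relative locality
is transitive~\cite{B}, and by the theorem of Epstein and Schroer the
fields local relative to a massive free field in four dimensions are Wick
polynomials~\cite{E}. For nonlocal fields over the space $S^0$,
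Soloviev~\cite{S1} proved the transitivity of a weak form of asymptotic
commutativity. He conjectured that Wick series with differential operators
of infinite order exhaust the nonlocal Borchers class of a free field. We
know of no subsequent proof.

Here we first prove asymptotic commutativity for the
series~(\ref{general}) under a single summability condition (Theorem~1).
We then show that for the series~(\ref{power}) this condition is
\emph{necessary} for convergence (Theorem~2). Thus the conclusion
of~\cite[Theorem 2]{SS} holds whenever the series converge. In three or
more dimensions, even convergence on the vacuum vector is enough. Next we
prove Soloviev's conjecture, the class being understood, by analogy
with~\cite{E}, as the set of fields that commute asymptotically with
$\phi$ (Theorem~3). For positive mass and the space $S^0$ this gives a
complete description of the class and shows that its members commute
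asymptotically with one another. Finally, we show that the last assertion
is false in every other case (Theorem~4). The counterexample is covariant
under translations, but not under the Lorentz group.

From~\cite{SS} we take the idea of shifting the integration surface
separately for each term of a series. Estimates of the Wick expansion
vertex by vertex occur in~\cite{S2}, and positivity in momentum space is
the method of~\cite{R}. Multiple commutators are the classical tool for
the Epstein--Schroer theorem. We also use Cram\'er's exponential change of
measure and the cutoff sequences of Ehrenpreis and
H\"ormander~\cite[Sections 1.3, 8.4]{H}.

\section{Derivatives of the two-point function}

Let $\phi$ be a tempered neutral scalar generalized free field in
$\st\ge2$ dimensions, acting in its Fock space ${\cal H}$ with vacuum
$\Psi_0$. We write $px$ and $x^2$ for Lorentz products, $|x|$ for the
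Euclidean norm, $e_0,e_1,\dots$ for the basis vectors, and
$\hat f(p)=\int e^{ipx}f(x)\,\di x$. The distance from $x$ to a set $U$ is
$\delta_U(x)$, and $\V=\V_+\cup\V_-$ is the open light cone. The two-point
function is the boundary value from $\R^\st+i\V_-$ of
$$
\w(z)=\int e^{-ipz}\,\di\rho(p),\qquad
\di\rho=\di\mu(m)\,\frac{\di{\bf p}}{2p^0},\quad p^0=\sqrt{{\bf p}^2+m^2},
$$
where $\mu\ne0$ is the K\"all\'en--Lehmann measure. As in~\cite{SS}, put
$$
u(\tau)=\int e^{-\tau p^0}\,\di\rho(p),\qquad \tau>0.
$$
This function is strictly decreasing and $u(+0)=\infty$. Both $u$ and
$|u'|$ are logarithmically convex. Moreover, $u(\zeta)$ is analytic for
${\rm Re}\,\zeta>0$, and $|u(\zeta)|\le u({\rm Re}\,\zeta)$. By Lorentz
invariance, $\w(z)=u(\sqrt{-z^2})$ at the imaginary points of the tube,
and hence throughout it. This formula continues $\w$ to all $z$ with
$z^2\notin[0,\infty)$.

\medskip
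{\bf Lemma 1.} {\it Let $\tau,t>0$ and $z=x-ite_0$. If $t\ge4\tau$ or
$\delta_\V(x)\ge4\tau$, then
$|\partial^\gamma\w(z)|\le\gamma!\,(\sqrt\st/\tau)^{|\gamma|}u(\tau)$
for every multi-index $\gamma$.}

{\bf Proof.} By Cauchy's inequalities, it suffices to show that $\w$ is
analytic and bounded by $u(\tau)$ at the points $z'=x'+iy'$ with
$|z'-z|\le\tau$. In the first case $y'\in\V_-$ and $y'^2\ge\tau^2$, so
$|\w(z')|\le\int e^{py'}\di\rho\le u(\tau)$. In the second case
$-x'^2\ge2\delta_\V(x')^2\ge18\tau^2$ and $y'^2\ge-\tau^2$. Hence
${\rm Re}(-z'^2)\ge\tau^2$, and so ${\rm Re}\sqrt{-z'^2}\ge\tau$. This
proves the lemma.

\section{Test functions and asymptotic commutativity}

We use the spaces of~\cite{SS} in a unified notation. Let $\beta$ be a
function on $[0,\infty)$ of one of two kinds. Either it is finite, convex,
differentiable, nondecreasing and unbounded, with $\beta(0)=0$, or it
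equals $0$ on $[0,1)$ and $+\infty$ on $[1,\infty)$. Put
$\beta_*(s)=\sup_{\tau>0}(s\tau-\beta(\tau))$. Being convex and zero at
the origin, $\beta$ and $\beta_*$ are superadditive and satisfy
$\beta(\lambda\tau)\ge\lambda\beta(\tau)$,
$\beta_*(\lambda s)\ge\lambda\beta_*(s)$ for $\lambda\ge1$. Both are
finite near zero and grow at least linearly.

For an open cone $U$, let $\E^{\beta,B}(U)$ consist of the functions with
finite norms
$$
\|f\|_{U,N,B}=\sup|f(x+iy)|(1+|x|)^N e^{-\beta(B|y|)-\beta(B\delta_U(x))},
\qquad N=0,1,\dots,
$$
where $f$ is analytic, and the supremum is taken, on the set where the
exponent is finite. Let $\E^\beta(U)$ be the inductive limit as
$B\to\infty$. We omit $U$ if it is the whole space. Finite $\beta$ give
the Gelfand--Shilov--Gurevich spaces. If $\beta(\tau)/\tau$ is bounded, we
obtain the space $S^0$ of Fourier transforms of functions in
${\cal D}=C_0^\infty$, which is contained in every $\E^\beta$. The
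function $\beta$ of the second kind gives the space $S^1$.

By \emph{fields} over $\E^\beta$ we mean translation covariant
operator-valued generalized functions in ${\cal H}$ which, together with
their adjoints and $\phi$, have a common invariant domain containing
$\Psi_0$. We always take the smallest such domain. Two fields $A,A'$
\emph{commute asymptotically} if, for $\Phi,\Psi$ in this domain, the
functional $\dv{\Phi}{[A(x),A'(x')]\Psi}$ extends continuously to
$\E^\beta(U)$ for every open cone $U\subset\R^{2\st}$ containing
$\{(x-x')^2\ge0\}\setminus\{0\}$. For $S^1$, this is relative locality in
the sense of hyperfunctions, see~\cite{SS}.

\section{Wick series with derivatives}

For a list $\alpha=(\alpha_1,\dots,\alpha_k)$ of multi-indices, let
$\phi_\alpha$ be the corresponding monomial in~(\ref{general}). We use the
standard facts that these monomials are mutually local tempered fields and
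that their vacuum expectation values are given by the Wick theorem. Put
$|\alpha|=\sum|\alpha_i|$, $\alpha!=\prod\alpha_i!$, and
$$
\omega_B(\alpha)=\sqrt{k!}\;\alpha!\,
\inf_{\tau>0}u(\tau)^{k/2}\tau^{-|\alpha|}e^{\beta(B\tau)}.
$$

{\bf Definition.} A series~(\ref{general}) with complex coefficients is
\emph{admissible} for $\E^\beta$ if
$$
\sum_{k,\alpha}|d_\alpha|\,L^{k+|\alpha|}\,\omega_B(\alpha)<\infty
\qquad\mbox{for all } L,B>0.
$$

{\bf Theorem 1.} {\it The admissible series define fields over $\E^\beta$
with a common invariant domain, and the multiple series for their products
on $\Psi_0$ converge absolutely. Any two of these fields commute
asymptotically.}

\medskip
Fix $n\ge2$ monomials $\phi_{\alpha^1},\dots,\phi_{\alpha^n}$ of degrees
$k_1,\dots,k_n$, and let
$$
\ew=\dv{\Psi_0}{\phi_{\alpha^1}(x_1)\cdots\phi_{\alpha^n}(x_n)\Psi_0}.
$$
Let $\ew'$ be obtained by interchanging the $j$th and $(j+1)$th operators,
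and let $V_j=\{x\in\R^{n\st}\,|\,(x_j-x_{j+1})^2>0\}$.

\medskip
{\bf Lemma 2.} {\it The functional $\ew-\ew'$ has a continuous extension
to $\E^\beta(V_j)$ such that
\begin{equation}
|(\ew-\ew')(f)|\le C\|f\|_{V_j,N,B}\prod_{i=1}^n
L^{k_i+|\alpha^i|}\,\omega_{B'}(\alpha^i),\qquad f\in\E^{\beta,B}(V_j).
\label{key}
\end{equation}
Here $N=n\st+1$, $B'=8n^2B$, and $C,L$ depend only on $n$ and $\st$. The
same bound, with $\R^{n\st}$ in place of $V_j$, holds for $|\ew(f)|$.}

{\bf Proof.} Take an even smooth function $\chi$ on $\R^\st$, bounded with
all its derivatives, which equals $1$ where $\delta_\V\le4$ and $0$ where
$\delta_\V\ge5$. Let $\beta(B'\tau)<\infty$ and
$\chi_\tau(x)=\chi((x_j-x_{j+1})/\tau)$. By Cauchy's inequalities,
$\chi_\tau f$ is a Schwartz function. Since $\ew-\ew'$ is supported in
$\bar V_j$, the number $(\ew-\ew')(\chi_\tau f)$ does not depend on
$\tau$. It defines the extension, as in~\cite{S1}. We estimate
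$\ew(\chi_\tau f)$. The same bound for $\ew'$ follows by relabelling the
variables.

The distribution $\ew$ is a sum over pairings of $K=\sum k_i$ factors. The
number of pairings is at most
$\sqrt{K!}\le n^{K/2}\prod\sqrt{k_i!}$. Each contributes the boundary
value ${\bf b}G$ of a product $G$ of contractions
$\pm(\partial^{\gamma+\gamma'}\w)(z_i-z_l)$, $i<l$, where $\gamma,\gamma'$
are the multi-indices of the paired factors. For $0<t,t'\le4\tau$, define
$y=y(t',t)$ by
$$
y_1=0,\qquad y_{j+1}-y_j=te_0,\qquad y_{i+1}-y_i=t'e_0\quad(i\ne j),
$$
and put $I(t',t)=\int(Gf)(x+iy)\chi_\tau(x)\,\di x$. The Cauchy--Riemann
equations and integration by parts give
$$
\partial_{t'}I=0,\qquad
\partial_tI=-i\int(Gf)(x+iy)\,
\frac{\partial\chi_\tau}{\partial x_{j+1}^0}\,\di x.
$$
Since $I(4\tau,t)=I(t,t)\to{\bf b}G(\chi_\tau f)$ as $t\to0$, we have
\begin{equation}
{\bf b}G(\chi_\tau f)=I(4\tau,4\tau)-\int_0^{4\tau}\partial_tI(4\tau,t)\,\di t.
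\label{shift}
\end{equation}
In~(\ref{shift}), every contraction has imaginary separation at least
$4\tau$, except for those joining $j$ and $j+1$ in the second term. For
these, $\delta_\V(x_j-x_{j+1})\ge4\tau$ on the support of the integrand.
So Lemma~1 applies to all the contractions. Furthermore,
$|\nabla\chi_\tau|\le C/\tau$,
$(\gamma+\gamma')!\le2^{|\gamma|+|\gamma'|}\gamma!\,\gamma'!$, and both
$|y|$ and $\delta_{V_j}(x)$ are at most $4n^2\tau$ in the integrals.
Summing over the pairings, we obtain
\begin{equation}
|\ew(\chi_\tau f)|\le C\|f\|_{V_j,N,B}\,e^{\beta(B'\tau)}
\prod_{i=1}^nL^{k_i+|\alpha^i|}\sqrt{k_i!}\;\alpha^i!\,
u(\tau)^{k_i/2}\tau^{-|\alpha^i|}.
\label{onetau}
\end{equation}
Given any $\tau_1,\dots,\tau_n$ with $\beta(B'\tau_i)<\infty$, take
$\tau=\max\tau_i$. Then $\beta(B'\tau)\le\sum\beta(B'\tau_i)$, and the
$i$th factor in~(\ref{onetau}) does not decrease when $\tau$ is replaced
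by $\tau_i$. Taking the infimum over each $\tau_i$ gives~(\ref{key}). For
$\ew(f)$ the argument is the same with $\chi=1$. This proves the lemma.

\medskip
{\bf Proof of Theorem 1.} Applied to a $2n$-point function, Lemma~2 gives
$$
\|\phi_{\alpha^1}(f_1)\cdots\phi_{\alpha^n}(f_n)\Psi_0\|\le
C\prod_i\|f_i\|_{\R^\st,N,B}\,L^{k_i+|\alpha^i|}\,\omega_{B'}(\alpha^i),
$$
with new constants $C,L,N,B'$ depending only on $n,\st,B$. Hence, for
admissible series $\varphi_i$, the series for
$\varphi_1(f_1)\cdots\varphi_n(f_n)\Psi_0$ converges absolutely, and its
sum is continuous in the $f_i$. The span $D$ of these sums and $\Psi_0$ is
dense, because $\phi$ is admissible. Let $\varphi(f)$ act by adding a
factor on the left. We have
$\dv{\Phi}{\varphi(f)\Psi}=\dv{\bar\varphi(\bar f)\Phi}{\Psi}$, where
$\bar\varphi$ has the conjugate coefficients. So $\varphi(f)\Psi$ depends
only on the vector $\Psi$, and the fields are well defined on $D$.

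A matrix element of a commutator between two such product vectors,
evaluated at $f(x,x')$, is a series with terms
$d^{(1)}_{\alpha^1}\cdots d^{(n)}_{\alpha^n}(\ew-\ew')(g\otimes f\otimes g')$,
where $g,g'$ are fixed test functions. The map
$f\mapsto g\otimes f\otimes g'$ is continuous from
$\E^\beta(\{(x-x')^2>0\})$ to $\E^\beta(V_j)$. By~(\ref{key}), the series
defines a continuous functional on the first of these spaces, and
therefore on $\E^\beta(U)$ for every larger cone $U$. This proves the
theorem.

\medskip
We call $F_k(\zeta_1,\dots,\zeta_k)=\sum_\alpha
d_\alpha\zeta_1^{\alpha_1}\cdots\zeta_k^{\alpha_k}$ the \emph{symbol} of
the homogeneous part of degree $k$ of~(\ref{general}).

\medskip
{\bf Corollary.} {\it A homogeneous series with an entire symbol is
admissible for $S^0$. If $\phi$ has a mass gap, then every
series~$(\ref{general})$ with entire symbols is admissible for $S^0$.}

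{\bf Proof.} Let $\beta(\tau)=\tau$. The choice $\tau=1+|\alpha|$ gives
$\omega_B(\alpha)\le\sqrt{k!}\,u(1)^{k/2}e^{B(1+|\alpha|)}$, which proves
the first assertion. If $p^0\ge m>0$ on the support of $\rho$, then
$u(\tau)\le u(1)e^{-m(\tau-1)}$ for $\tau\ge1$. Hence
$\omega_B(\alpha)=0$ for $k>2B/m$, which proves the second.

\section{Exact conditions of convergence of Wick power series}

Let $\varphi_N$ be the partial sums of~(\ref{power}), with arbitrary
complex $d_k$, and put
$$
\Omega_k(B)=\inf_{\tau>0}u(\tau)^ke^{\beta(B\tau)}.
$$

{\bf Theorem 2.} {\it The following conditions are equivalent:

{\rm(a)} $\sup_N\|\varphi_N(f)^n\Psi_0\|<\infty$ for all $f\in\E^\beta$ and
$n\ge1$;

{\rm(b)} $\lim_{k\to\infty}\bigl(k!\,|d_k|^2\,\Omega_k(B)\bigr)^{1/k}=0$
for all $B>0$;

{\rm(c)} the series~$(\ref{power})$ is admissible.

\noindent
In particular, all series satisfying {\rm(a)} converge to fields that
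commute asymptotically with one another. For $S^1$, it is enough to
require {\rm(a)} for $n=1$. For finite $\beta$, the case $n=1$ is enough
for every series if and only if
\begin{equation}
\limsup_{\tau\to\infty}u(\lambda\tau)/u(\tau)<1
\quad\mbox{for some }\lambda>1.
\label{decay}
\end{equation}
Condition~$(\ref{decay})$ holds if $\st\ge3$ or if there is a mass gap.}

\medskip
The assumptions of~\cite[Theorem 2]{SS} imply (b), by Lemma~4 of that
paper and the inequality $d_k^2\le Ch^{2k}d_{2k}$. The main point of
Theorem~2 is the necessity of (b), which rests on the following lower
bound. Write $S=p_1^0+\dots+p_k^0$ and
$$
J_k(B)=\int e^{-\beta_*(S/B)}\,\di\rho^{\otimes k}.
$$

{\bf Lemma 3.} {\it For each $B$ there are $B'$ and $C$ such that
$\Omega_k(B)\le CJ_k(B')$ for all $k\ge1$.}

{\bf Proof.} For $S^1$ we have $\Omega_k(B)=u(1/B)^k=J_k(B)$. Let $\beta$
be finite and $\tau\ge1$. Denote by $\Ex$ the expectation for the
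probability measure $u(\tau)^{-k}e^{-\tau S}\di\rho^{\otimes k}$, and put
$s=s(\tau)=\Ex S=-ku'(\tau)/u(\tau)$. Since $u''/|u'|$ is nonincreasing,
$$
\Ex S^2\le s^2+ku''/u\le s(s+c),\qquad c=u''(1)/|u'(1)|.
$$
The event $M=\{S\le2(s+c)\}$ has probability at least $1/2$, and its
complement contributes at most $\Ex S^2/(2s+2c)\le s/2$ to $\Ex S$. So the
conditional mean of $S$ on $M$ is at least $s/2$. Jensen's inequality now
gives $\rho^{\otimes k}(M)\ge\frac12u(\tau)^ke^{s\tau/2}$. By the
convexity of $\beta_*$,
\begin{equation}
J_k(B')\ge\tfrac12u(\tau)^k
\exp\tfrac12\{s\tau-\beta_*(4s/B')-\beta_*(4c/B')\}.
\label{lower}
\end{equation}
Let $b(\tau)=\beta(2B\tau)$. Choose $B'\ge8B$ so large that
$\beta_*(4c/B')$ and $\beta_*(4b'(1)/B')$ are finite. By continuity, one
of three cases occurs.

If $s(\tau)=b'(\tau)$ for some $\tau\ge1$, then
$s\tau-\beta_*(s/2B)=b(\tau)\ge2\beta(B\tau)$, and~(\ref{lower}) gives the
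assertion. If $s(1)<b'(1)$, it follows from~(\ref{lower}) with $\tau=1$,
because $\Omega_k(B)\le u(1)^ke^{\beta(B)}$. If $s>b'$ on $[1,\infty)$,
then $u^ke^b$ decreases there. Hence $u^ke^{b/2}\to0$ and
$\Omega_k(B)=0$. This proves the lemma.

\medskip
{\bf Proof of Theorem 2.} For the monomial $\W{\phi^k}$ we have
$k!\,\Omega_k(B)\le\omega_B^2\le k!\,\Omega_k(2B)$. So (b) and (c) are
equivalent, and they imply (a) by Theorem~1.

Assume (a). For every $B_1>0$ there is $f\in\E^\beta$ with
$$
\hat f(p)\ge h(p):=e^{-\beta_*(|p|/B_1)}.
$$
Indeed, let $g\in{\cal D}$ be nonnegative and equal to $1$ for $|p|\le2$.
As $h$ is radially nonincreasing and positive near zero, $g*h\ge c_1h$
with $c_1>0$. Take $\hat f=g*h/c_1$. The inequality
$2|p||y|\le\beta_*(|p|/B_1)+\beta(2B_1|y|)$ shows that the inverse Fourier
transform of $h$ is analytic and bounded by $Ce^{\beta(2B_1|y|)}$ wherever
this bound is finite. That of $g$ lies in $S^0$. Hence $f\in\E^\beta$.

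Given $n$ and $B'$, put $B_1=4nB'$. The $nk$-particle component of
$\varphi_k(f)^n\Psi_0$ comes only from the creation part of the highest
term in each factor. Its wave function is the symmetrization of
$d_k^n\sqrt{(nk)!}\prod_{i=1}^n\hat f(P_i)$, where $P_i$ is the total
momentum of the $i$th group of $k$ particles. By superadditivity,
$\prod\hat f(P_i)\ge\exp\{-\beta_*(2\sum P_i^0/B_1)\}$. This lower bound
is symmetric in all the particles, so it survives the symmetrization. Its
square is at least $\prod e^{-\beta_*(P_i^0/B')}$. Therefore
\begin{equation}
\|\varphi_k(f)^n\Psi_0\|^{2/n}\ge((nk)!)^{1/n}|d_k|^2J_k(B').
\label{top}
\end{equation}
Since $((nk)!)^{1/n}\ge(n/e)^kk!$ and $n$ is arbitrary, Lemma~3
yields~(b).

If (a) holds for $n=1$, then~(\ref{top}) and Lemma~3 still give
\begin{equation}
\sup_kk!\,|d_k|^2\,\Omega_k(B)<\infty\qquad\mbox{for all }B.
\label{vac}
\end{equation}
For $S^1$ this implies (b), because $u(+0)=\infty$. Let $\beta$ be finite
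and assume~(\ref{decay}). Then $u(\lambda\tau)\le\theta u(\tau)$ for all
$\tau\ge1$, with some $\theta<1$. Evaluating the function that defines
$\Omega_k(B)$ at $\lambda\max(\tau,1)$, we find
$\Omega_k(B)\le e^{\beta(\lambda B)}\theta^k\Omega_k(\lambda B)$.
Iterating this and using~(\ref{vac}), we obtain~(b). The substitution
${\bf p}\to{\bf p}/\tau$ shows that $\tau^{\st-2}u(\tau)$ is
nonincreasing, so~(\ref{decay}) holds for $\st\ge3$. With a mass gap $m$,
it follows from $u(2\tau)\le e^{-m\tau}u(\tau)$.

Finally, suppose that~(\ref{decay}) fails. For $j\ge2$ choose $t_j$ with
$u(jt_j)\ge u(t_j)/2$, so large that the integers
$k_j=\lfloor\beta(jt_j)\rfloor$ increase strictly. Put
$k_j!\,|d_{k_j}|^2=(2u(t_j))^{-k_j}$ and let the other coefficients vanish.
For $f\in\E^{\beta,B}$ and $j\ge B$, a shift of one argument of the
two-point function by $it_je_0$ gives
$$
\|d_{k_j}\W{\phi^{k_j}}(f)\Psi_0\|^2\le C_f\,2^{-k_j}e^{\beta(Bt_j)}
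\le C_f\,2^{-k_j}e^{B(k_j+1)/j}.
$$
Thus the series converges on the vacuum. On the other hand,
$u(\tau)\ge u(t_j)/2$ for $\tau\le jt_j$. For $\tau\ge jt_j$, the
convexity of $\ln u$ and of $\beta$ gives
$u(\tau)\ge u(t_j)e^{-2\tau/(jt_j)}$ and
$\beta(2\tau)\ge2k_j\tau/(jt_j)$. Hence
$k_j!\,|d_{k_j}|^2\Omega_{k_j}(2)\ge4^{-k_j}$, and (b) fails. This proves
the theorem.

\medskip
The exceptional case does occur. Let $\st=2$ and
$\di\mu=\di m/(m|\ln m|^3)$ on $(0,1/2)$. Then
$u(\tau)\ge c\,\mu((0,1/\tau))=c/(2\ln^2\tau)$ for $\tau>2$,
whereas~(\ref{decay}) forces a power decay of $u$.

\section{The nonlocal Borchers class of a free field}

From now on $\phi$ is the free field of mass $m\ge0$, with $\st\ge3$ if
$m=0$. Let $D_0$ be the span of the vectors
$\phi(f_1)\cdots\phi(f_n)\Psi_0$ with $f_i\in S^0$. Let $D_{00}$ be the
span of the vectors $a^*(h_1)\cdots a^*(h_n)\Psi_0$, where the wave
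functions $h_i({\bf p})$ belong to ${\cal D}$ and, if $m=0$, vanish near
the origin. These creation operators and their adjoints have the form
$\phi(f)$ with $f\in S^0$. The subspace $D_{00}\subset D_0$ is dense in
${\cal H}$ and translation invariant. It equals $D_0$ if $m>0$.

\medskip
{\bf Theorem 3.} {\it Let a field $A$ over $\E^\beta$ commute
asymptotically with $\phi$. Then there are homogeneous Wick series
$\varphi^{(k)}$ of degree $k$ with entire symbols such that, in the norm
of ${\cal H}$,
\begin{equation}
A(f)\Psi=\sum_{k=0}^\infty\varphi^{(k)}(f)\Psi,\qquad
f\in S^0,\ \Psi\in D_{00}.
\label{expansion}
\end{equation}
For $m>0$, the fields over $S^0$ that commute asymptotically with $\phi$
are exactly the series~$(\ref{general})$ with entire symbols, and any two
of them commute asymptotically.}

\medskip
The vectors $\Phi,\Psi\in D_0$ have bounded energy-momentum. By
translation covariance, $\dv{\Phi}{A(x)\Psi}$ has a compactly supported
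Fourier transform, and so it is a smooth function. Its value at $x=0$
defines a sesquilinear form $A(0)$ on $D_0$.

For $g\in S^0(\R^{\st-1})$, let $\phi_0(g)$ and $\phi_1(g)$ be the
time-zero values of $\phi$ and $\partial_0\phi$ smeared with $g$. They
have the form $\phi(f)$ with $f\in S^0$. Conversely, each such $\phi(f)$
equals $\phi_0(g_0)+\phi_1(g_1)$ with $g_0,g_1\in S^0$. This follows by
solving the Cauchy problem, since $\cos tp^0$ and $(\sin tp^0)/p^0$ are
smooth in ${\bf p}$, even for $m=0$, with derivatives polynomially bounded
in $t$. We shall use the function $\sinc\zeta=\zeta^{-1}\sin\zeta$, which
satisfies
\begin{equation}
|\sinc\zeta|\le e^{|{\rm Im}\,\zeta|}\min(1,|\zeta|^{-1}).
\label{sinc}
\end{equation}

{\bf Lemma 4.} {\it Let $\Phi,\Psi\in D_0$, $g\in S^0(\R^{\st-1})$,
$\sigma\in\{0,1\}$, and let $\xi$ be one of the coordinates in
$\R^{\st-1}$. Then, for every $r>0$,}
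$$
\sup_{l\ge1}\,(r/l)^l\,
|\dv{\Phi}{[A(0),\phi_\sigma(\xi^lg)]\Psi}|<\infty.
$$

{\bf Proof.} Consider $v=\dv{\Phi}{[A(x),\phi(x')]\Psi}$ in the variables
$t=(x,x'^0-x^0)\in\R^{\st+1}$ and $\bxi={\bf x}'-{\bf x}$. By assumption,
$v$ extends continuously to $\E^\beta(U)$, where $U=\{|\bxi|<2|t|\}$. On
the support of $\hat v$, the momentum conjugate to $x$ is bounded, and the
momentum conjugate to $x'-x$ satisfies $p^2=m^2$. Hence smearing $v$ with
$\xi^lg$ gives a function of $t$ whose Fourier transform is supported in a
cube $(-R,R)^{\st+1}$ independent of $l$. The required matrix element is
the value at $t=0$ of this function or of its derivative in $t_{\st+1}$.

Take $h\in S^0(\R)$ with $\hat h=1$ on $[-R-r,R+r]$, and put
$h_l(\zeta)=h(\zeta)\sinc^l(r\zeta/l)$. Then $\hat h_l$ is the convolution
of $\hat h$ with a probability measure on $[-r,r]$, so it equals $1$ on
$[-R,R]$. The matrix element is therefore
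$v((-\partial/\partial t_{\st+1})^\sigma f_l)$, where
$f_l=\xi^lg(\bxi)\prod_ih_l(t_i)$.

At a complex point $(t,\bxi)=X+iY$ we have
$$
|\xi|\le2|t|+3\delta_U(X)+|Y|\le
c\max\{\max_i|t_i|,\ \delta_U(X)+|Y|\},
$$
where $c$ depends only on $\st$. By~(\ref{sinc}) and the inequality
$(s/l)^l\le e^s$,
$$
\Bigl|\Bigl(\frac{r\xi}{cl}\Bigr)^l\prod_i\sinc^l(rt_i/l)\Bigr|\le
\exp\{r(\st+2)|Y|+r\delta_U(X)\}.
$$
Thus the functions $(r/cl)^lf_l$ form a bounded set in some
$\E^{\beta,B}(U)$. By Cauchy's inequalities, so do their first
derivatives. The functional $v$ is bounded on these sets. Since $r$ is
arbitrary and $c$ does not depend on it, the lemma follows.

\medskip
The next lemma is a variant for distributions of the classical theorems on
separate analyticity. Its proof follows the technique
of~\cite[Section 8.4]{H}.

\medskip
{\bf Lemma 5.} {\it Let $G$ be a distribution on
$\R^\nu=(\R^{\st-1})^k$. Suppose that
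$\sup_{l\ge1}(r/l)^l|(\partial_i^lG)(g)|<\infty$ for all $r>0$, all
$i\le\nu$, and all $g=g_1\otimes\dots\otimes g_k$ with
$g_j\in{\cal D}(\R^{\st-1})$. Then $G$ is the restriction of an entire
function.}

{\bf Proof.} Fix $r$. The uniform boundedness principle for multilinear
forms on Fr\'echet spaces gives $C,N$ such that
$$
|(\partial_i^lG)(g)|\le C(l/r)^l\prod_j\|g_j\|_{C^N},\qquad l\ge0,
$$
for the products $g$ supported in $[-4r,4r]^\nu$, where $0^0=1$. Take a
function in ${\cal D}(-3r,3r)$ equal to $1$ on $[-2r,2r]$. Let $\chi_l$ be
its convolution with $l$ copies of the uniform probability density on
$[-r/l,r/l]$. Then $\chi_l=1$ on $[-r,r]$, its support lies in
$[-4r,4r]$, and $\|\chi_l^{(q)}\|_{C^N}\le C(l/r)^q$ for $q\le l$. Put
$G_l=\chi_l^{\otimes\nu}G$. Since exponentials are product functions,
Leibniz's formula gives
$$
|\hat G_l(x)|\le C(1+|x|)^{kN},\qquad
|x_i|^l|\hat G_l(x)|\le C(1+|x|)^{kN}(2l/r)^l.
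$$
For a multi-index $\kappa$, take $l=|\kappa|+kN+\nu+1$ and invert the
Fourier transform. We find that $G$ is smooth on $(-r,r)^\nu$, and there
$$
|\partial^\kappa G|\le C\bigl(1+(2l/r)^l\bigr)\le
C'(6\nu/r)^{|\kappa|}\kappa!,
$$
with constants independent of $\kappa$. As $r$ is arbitrary, $G$ is real
analytic and its Taylor series at the origin converges everywhere. This
proves the lemma.

\medskip
{\bf Proof of Theorem 3.} For $\sigma\in\{0,1\}^k$, the kernel theorem
defines a distribution $G_\sigma$ by
\begin{equation}
G_\sigma(\hat g_1\otimes\dots\otimes\hat g_k)=
\dv{\Psi_0}{[\dots[A(0),\phi_{\sigma_1}(g_1)],\dots,
\phi_{\sigma_k}(g_k)]\Psi_0}.
\label{multi}
\end{equation}
The commutators of free fields are scalars. By the Jacobi identity,
(\ref{multi}) is therefore symmetric in the pairs $(\sigma_j,g_j)$. Moving
any one pair to the innermost place expresses~(\ref{multi}) as a finite
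sum of matrix elements of the kind considered in Lemma~4. By Lemma~5,
$G_\sigma$ is entire. Consequently~(\ref{multi}) equals
$\sum_\gamma c_{\sigma\gamma}\prod_j\partial^{\gamma_j}g_j(0)$, where the
$\gamma_j$ are spatial multi-indices and
$\sum_\gamma c_{\sigma\gamma}\zeta^\gamma$ is entire. The coefficients are
symmetric in the pairs $(\sigma_j,\gamma_j)$.

Put $\psi_0=i\partial_0\phi$ and $\psi_1=-i\phi$. The canonical
commutation relations give
$[\partial^\gamma\psi_\sigma(0),\phi_{\sigma'}(g)]=
\delta_{\sigma\sigma'}\partial^\gamma g(0)$. Define
$\varphi^{(0)}=\dv{\Psi_0}{A(0)\Psi_0}$ and
$$
\varphi^{(k)}=\frac1{k!}\sum_{\sigma,\gamma}c_{\sigma\gamma}\,
\W{\partial^{\gamma_1}\psi_{\sigma_1}\cdots
\partial^{\gamma_k}\psi_{\sigma_k}}.
$$
These series are admissible for $S^0$ by the Corollary. Only finitely many
of them contribute to a given matrix element on $D_0$, so the form
$X=A(0)-\sum_k\varphi^{(k)}(0)$ is well defined. By construction, $X$ and
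all its multiple commutators with the operators $\phi(f)$, $f\in S^0$,
have zero vacuum expectation.

Every form with this property vanishes on $D_{00}$. Indeed, the property
is inherited by commutators, and the identities
$$
\dv{\Phi}{Xa^*\Psi}=\dv{\Phi}{[X,a^*]\Psi}+\dv{a\Phi}{X\Psi},\qquad
\dv{a^*\Phi}{X\Psi_0}=-\dv{\Phi}{[X,a]\Psi_0}
$$
allow an induction on the total number of particles in the two vectors. By
translation covariance, (\ref{expansion}) now holds for matrix elements on
$D_{00}$.

To obtain convergence in norm, write
$$
A(f)a_1^*\cdots a_n^*\Psi_0=
\sum_{I\subset\{1,\dots,n\}}\Bigl(\prod_{i\notin I}a_i^*\Bigr)A_I\Psi_0,
$$
where $A_I$ is the multiple commutator of $A(f)$ with the $a_i^*$,
$i\in I$. Decompose each $\varphi^{(k)}(f)a_1^*\cdots a_n^*\Psi_0$ in the
same way. For fixed $I$, the term coming from $\varphi^{(k)}$ has
$k+n-2|I|$ particles. By the equality of matrix elements, these terms are
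the orthogonal components of the corresponding term for $A$. This
proves~(\ref{expansion}).

Let $m>0$ and $\E^\beta=S^0$. By the Corollary,
$\varphi=\sum_k\varphi^{(k)}$ is admissible. The fields $A$ and $\varphi$
agree on $D_0$, and so do their adjoints. If $\Psi$ lies in both domains,
then for $\Phi\in D_0$
$$
\dv{\Phi}{A(f)\Psi}=\dv{A(f)^*\Phi}{\Psi}=\dv{\Phi}{\varphi(f)\Psi}.
$$
The same holds for the adjoints. By induction on the number of factors
applied to $\Psi_0$, we get $A=\varphi$ on the whole domain of $A$. The
remaining assertions follow from Theorem~1 and the Corollary. This proves
the theorem.

\section{Failure of transitivity in the remaining cases}

{\bf Theorem 4.} {\it Suppose that $m=0$ or $\E^\beta\ne S^0$. Then there
are fields $A,A'$ over $\E^\beta$, with a common domain, which commute
asymptotically with $\phi$ but not with each other. The field $A$ is a
convergent series of homogeneous Wick polynomials, and $A'$ is a
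convergent series~$(\ref{power})$.}

\medskip
We shall build $A$ from high powers of a local field $\psi(x)$ that
approximates a distant translate $\phi(x+a)$. The large coefficients of
this approximation enter a commutator with $\phi$ only once. A commutator
with $\W{\phi^k}$, however, detects the translation.

\medskip
{\bf Proof.} {\it Choice of scales.} The function $E=-u'/u$ decreases from
$\infty$ to $m$. For $m=0$ we have $u=c\tau^{2-\st}$. For $m>0$ we have
$E\ge m$, and $u''/u$ is nonincreasing. In both cases, on every half-line
$\tau\ge\tau_0>0$, the functions $E(\tau/2)/E(\tau)$, $u''/(uE^2)$ and
$1/(\tau E)$ are bounded.

Fix $j\ge2$, and let $k=k_j$ be a large integer, greater than those
already chosen. Choose $\tau=\tau_j$ so that, with $s=kE(\tau)$,
\begin{equation}
\beta(t)\le st\quad(t<j\tau),\qquad \beta(t)\ge st\quad(t>j\tau).
\label{cross}
\end{equation}
For $S^1$, take $\tau=1/j$. For finite $\beta$, solve
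$kE(\tau)=\beta(j\tau)/(j\tau)$. A root exists because the hypothesis
gives $km<\lim_{t\to\infty}\beta(t)/t$, and it tends to infinity with $k$.
Put $\Lambda=\Lambda_j=js\tau$ and $a=j^2\tau e_1$. For large $k$,
\begin{equation}
s_0\le s\le\Lambda,\qquad s|a|=j\Lambda,\qquad \Lambda\ge\lambda_jk.
\label{scales}
\end{equation}
Here $s_0>0$ is independent of $j$, and $0<\lambda_j\to\infty$. Namely,
$\lambda_j=E(1/j)$ for $S^1$, and $\lambda_j=j\inf_{t\ge1}tE(t)$
otherwise. We use $\Ex$ as in Lemma~3. Constants $C_j$ do not depend on
$k$.

{\it Approximation of the translation.} The function
$\theta(\zeta)=\pi^{-1}{\rm artanh}\,\zeta$ maps the unit disc onto the
strip $|{\rm Im}\,\theta|<1/4$. Write
$e^{\theta(\zeta)X}=\sum_\nu P_\nu(X)\zeta^\nu$, where $P_\nu$ is a real
polynomial of degree at most $\nu$. Cauchy's inequalities give
$|P_\nu(it)|\le e^{|t|/4}$ for real $t$. Applied on $|\zeta|=1/2$, they
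bound the coefficient of $X^l$ in $P_\nu$ by $2^\nu/l!$. Let
$\zeta_0\in(0,1)$ satisfy $\theta(\zeta_0)=j^2$, and put
$$
M=\lceil\Lambda/\sqrt k\,\rceil,\qquad Q=\sum_{\nu\le M}\zeta_0^\nu P_\nu,
\qquad \psi_j=Q(\tau\partial_1)\phi,\qquad q(p)=Q(i\tau p^1).
$$
Then $|q(p)e^{ipa}-1|\le C_j\zeta_0^Me^{\tau p^0/4}$ on the upper mass
shell. Also $\ln(u(\tau/2)/u(\tau))\le\tau E(\tau/2)\le C_j\Lambda/k$.
Since $M\ge\Lambda/\sqrt k\ge\lambda_j\sqrt k$, for large $k$ we have
\begin{equation}
\Ex|q(p_1)e^{ip_1a}-1|^2\le k^{-4},\qquad
(M+1)2^{M+1}\st^{M/2}\le e^\Lambda.
\label{approx}
\end{equation}
By independence and Chebyshev's inequality, we may further assume that
\begin{equation}
\Ex\Bigl|\prod_{\nu=1}^kq(p_\nu)e^{ip_\nu a}-1\Bigr|\le(1+k^{-2})^k-1\le
\frac14,\qquad {\rm Prob}\{|S-s|>s/2\}\le\frac14.
\label{prob}
\end{equation}
Put $c_j=(k!\,u(\tau)^k)^{-1/2}e^{-3\Lambda}$. For a bounded real sequence
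$\epsilon$, define
$$
A=\sum_jc_j\W{\psi_j^{k_j}},\qquad
A'_\epsilon=\sum_j\epsilon_jc_j\W{\phi^{k_j}}.
$$

{\it Convergence and commutativity with $\phi$.} We repeat the proof of
Lemma~2 for products of the operators $\phi$, $\W{\phi^{k_j}}$ and
$\W{\psi_j^{k_j}}$, where one of the two interchanged operators is $\phi$.
To a vertex with index $j>B'$ we assign the scale $\tau_j$, so that
$\beta(B'\tau_j)\le\Lambda_j$ by~(\ref{cross}). The finitely many other
types of vertices get the scale $1/(2B')$ and contribute only constant
factors. We apply~(\ref{shift}) at the largest of the assigned scales, say
$\tau_*$.

A contraction with imaginary separation at least $4\tau_*$ is estimated in
momentum space by the Schwarz inequality. By~(\ref{approx}), each of its
ends at a vertex with index $j>B'$ contributes at most $2u(\tau_j)^{1/2}$.
At most one contraction remains, namely the one joining the interchanged
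operators. If it ends at such a vertex, then Lemma~1 and the second
inequality in~(\ref{approx}) bound it by $e^{\Lambda_j}u(\tau_*)$. Thus
both bounds of Lemma~2 hold, and the factor of a vertex with index $j>B'$,
including its coefficient $c_j$, is at most
$$
c_jL^{k_j}\sqrt{k_j!}\,u(\tau_j)^{k_j/2}e^{2\Lambda_j}=
L^{k_j}e^{-\Lambda_j}.
$$
By~(\ref{scales}), this is summable for every $L$. The proof of Theorem~1
now shows that $A$ and all the $A'_\epsilon$ are fields on a common domain
and commute asymptotically with $\phi$.

{\it The mutual commutator.} Since the degrees $k_j$ are distinct, we have
$$
v_\epsilon:=\dv{\Psi_0}{[A(x),A'_\epsilon(x')]\Psi_0}=\sum_j\epsilon_jv_j,
$$
where $v_j$ comes from the two terms of degree $k_j$. The series converges
absolutely on each test function. Fix $\chi(p,p')\in{\cal D}(\R^{2\st})$
with $0\le\chi\le1$, supported in $p'^0>0$ and equal to $1$ near the set
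$\{(-P,P)\,|\,P\in\bar\V_+,\ 1/2\le P^0\le2\}$. Let $\chi_l$ be its
convolution with $l$ copies of the uniform probability density on
$[-r/l,r/l]^{2\st}$. For a small fixed $r$, every $\chi_l$ has the
properties just listed. Define $f_j\in S^0(\R^{2\st})$ by
$$
\hat f_j(p,p')=e^{-ipa-\tau p'^0}\chi_l(p/s,p'/s),
$$
with $l$ to be chosen. Only the first ordering in the commutator
contributes to $v_j(f_j)$. Writing $P=\sum p_\nu$ and using~(\ref{prob}),
we get
\begin{equation}
|v_j(f_j)|=e^{-6\Lambda}\Bigl|\Ex\Bigl(\chi_l(-P/s,P/s)
\prod_\nu q(p_\nu)e^{ip_\nu a}\Bigr)\Bigr|\ge\tfrac12e^{-6\Lambda}.
\label{big}
\end{equation}
On the other hand, with $X_0=(-a,0)$, inequality~(\ref{sinc}) gives
$$
|f_j(X+iY)|\le\frac{C_Ns^{2\st}e^{Cs(|Y|+\tau)}}{(1+s|X-X_0|)^N}
\min\Bigl\{1,\Bigl(\frac{Cl}{s|X-X_0|}\Bigr)^l\Bigr\},
$$
where $C$ and $C_N$ do not depend on $j$ or $l$, and $C$ does not depend
on $N$.

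Fix an open cone $U\supset\{(x-x')^2\ge0\}\setminus\{0\}$ at a positive
distance $2\delta$ from $(-e_1,0)$. Put $B=\max(C,1/\delta)$ and
$l=\lfloor\delta j\Lambda/(eC)\rfloor$, which is positive for large $k$.
If $|X-X_0|\ge\delta|a|$, the minimum above is at most $e^{-l}$. Otherwise
$\delta_U(X)\ge\delta|a|$, and $\beta(B\delta_U(X))\ge j\Lambda$
by~(\ref{cross}). Also, (\ref{cross}) gives
$Cs|Y|\le\Lambda+\beta(B|Y|)$. Using~(\ref{scales}) for the power factors,
we arrive at
$$
\|f_j\|_{U,N,B}\le C'_N(j\Lambda_j)^{N+2\st}e^{(C+1-cj)\Lambda_j},
\qquad c=\min(1,\delta/(eC)).
$$
Hence the sequence $g_j=e^{7\Lambda_j}f_j$ is bounded in
$\E^{\beta,B}(U)$. By~(\ref{big}), the norms of the functionals
$\epsilon\mapsto v_\epsilon(g_j)$ on $\ell^\infty$ tend to infinity. The
uniform boundedness principle gives an $\epsilon$ for which the sequence
$v_\epsilon(g_j)$ is unbounded. This $v_\epsilon$ has no continuous
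extension to $\E^\beta(U)$. Taking $A'=A'_\epsilon$ proves the theorem.

\section{Concluding remarks}

For power series, Theorem~2 settles both convergence and asymptotic
commutativity on all the spaces $\E^\beta$ and in every dimension. For a
free field, Theorems~3 and~4 show that the fields commuting asymptotically
with $\phi$ all commute asymptotically with one another precisely when
$m>0$ and the test function space is $S^0$.

Three questions are not answered here. First, outside that case we do not
characterize the sequences of entire symbols that occur
in~(\ref{expansion}), although admissibility is a sufficient condition.
Second, we do not know whether Lorentz covariance restores transitivity.
Third, Theorem~3 does not address the wider class defined by the weak
relative asymptotic commutativity of~\cite{S1}.

\begin{thebibliography}{99}

\bibitem{SS} A.~G.~Smirnov and M.~A.~Soloviev, On Wick power series
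convergent to nonlocal fields, arXiv:math-ph/0104007.

\bibitem{SS1} A.~G.~Smirnov and M.~A.~Soloviev, Test function space for
Wick power series, arXiv:math-ph/0010001.

\bibitem{R} A.~Rieckers, Int. J. Theor. Phys. {\bf 4} (1971) 55.

\bibitem{NM} S.~Nagamachi and N.~Mugibayashi, Hyperfunctions and
renormalization, J. Math. Phys. {\bf 27} (1986) 832.

\bibitem{TC} J.~G.~Taylor and F.~Constantinescu, Equivalence between
non-localizable and local fields, Commun. Math. Phys. {\bf 30} (1973) 211.

\bibitem{S2} M.~A.~Soloviev, Quantum field theory with a fundamental
length: A general mathematical framework, J. Math. Phys. {\bf 50} (2009)
123519, arXiv:0912.0595.

\bibitem{B} H.~J.~Borchers, Nuovo Cimento {\bf 15} (1960) 784.

\bibitem{E} H.~Epstein, On the Borchers class of a free field, Nuovo
Cimento {\bf 27} (1963) 886.

\bibitem{S1} M.~A.~Soloviev, Nonlocal extension of the Borchers classes of
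quantum fields, arXiv:math-ph/0112053.

\bibitem{H} L.~H\"ormander, {\it The Analysis of Linear Partial
Differential Operators I}, Springer, Berlin, 1983.

\end{thebibliography}

\end{document}
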